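\documentclass[reqno]{amsproc}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem*{exx}{Example}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vep}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\ho}{\widehat\omega}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ext}{\operatorname{ext}}

\begin{document}

\title[$n$-Weak amenability]{$n$-Weak amenability of commutative Beurling algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a locally compact Abelian group $G$, a weight $\omega$ on $G$ and an integer $n\geq 1$, we find a condition on $\omega$ that is necessary and sufficient for $L^1(G,\omega)$ to be $n$-weakly amenable. For $n=1$ it is Zhang's criterion. For even $n$ the scalar homomorphisms in that criterion have to be replaced by measure-valued ones. We deduce that $2$-weak amenability implies $n$-weak amenability for all even $n$, and we disprove the conjecture of Dales and Lau on $2$-weak amenability. For a norm on $\bR^2$, we show that $L^1(\bR^2,e^{\|t\|})$ is $2$-weakly amenable exactly when the extreme points of the dual unit ball form a set of length zero.
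\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a locally compact Abelian group with a fixed Haar measure. By a \emph{weight} we mean a continuous function $\omega\colon G\to(0,\infty)$ with $\omega(st)\leq\omega(s)\omega(t)$ for $s,t\in G$. It is \emph{symmetric} if $\omega(t^{-1})=\omega(t)$ for all $t$. The \emph{Beurling algebra} $L^1(G,\omega)$ is the convolution algebra of measurable functions $f$ for which
\[ \|f\|_\omega=\int_G|f(t)|\omega(t)\,dt<\infty. \]

Following Dales, Ghahramani and Gr\o nb\ae k \cite{DGG}, a Banach algebra $\cA$ is \emph{$n$-weakly amenable} if all continuous derivations from $\cA$ into its $n$-th dual $\cA^{(n)}$ are inner. The case $n=1$ is \emph{weak amenability}. If $\cA$ is commutative, its left and right actions on $\cA^{(n)}$ agree, so the requirement is that all these derivations vanish. A weakly amenable commutative algebra is $n$-weakly amenable for every $n$ \cite{BCD,DGG}.

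Bade, Curtis and Dales \cite{BCD} proved that $\ell^1(\bZ,(1+|x|)^\alpha)$, $\alpha\geq0$, is weakly amenable precisely for $\alpha<1/2$. After work of Gr\o nb\ae k \cite{GRO} on discrete groups and a sufficient condition of Samei \cite{SAM}, Zhang \cite[Theorem~3.1]{ZHA} settled the case $n=1$. His theorem says that $L^1(G,\omega)$ fails to be weakly amenable exactly when some nontrivial continuous homomorphism $\phi\colon G\to\bC$ satisfies
\begin{equation}\label{zhang}
\sup_{t\in G}\frac{|\phi(t)|}{\omega(t)\omega(t^{-1})}<\infty .
\end{equation}
This also settles all odd $n$. For later work on non-Abelian groups see \cite{MR,SHE,SZ}.

For even $n$ only partial results have been available. Dales and Lau \cite[Chapter~13]{DL} showed that the weight $(1+|x|)^\alpha$ on $\bZ$ or $\bR$ gives a $2$-weakly amenable algebra precisely for $\alpha<1$. They conjectured that $L^1(G,\omega)$ is $2$-weakly amenable whenever $\omega\geq1$ and
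\begin{equation}\label{DLcond}
\inf_{m\geq1}\frac{\omega(t^m)}{m}=0\qquad(t\in G),
\end{equation}
and proved this for almost invariant weights. Ghahramani and Zabandan \cite{GZ} proved it when $\ho(t)=\limsup_{s\to\infty}\omega(st)/\omega(s)$ is bounded. Samei \cite{SAM} gave a more general sufficient condition, which is also necessary when an auxiliary weight related to $\ho$ is bounded. Zhang \cite[Theorem~4.1]{ZHA} showed that it suffices for $\liminf_m\omega(t^m)\ho(t^{-m})/m$ to be bounded in $t$, and asked whether this is necessary.

We extend Zhang's characterization from $n=1$ to every $n$, with no restriction on $G$ or $\omega$.

In Section~\ref{sect n} we prove that, for even $n$, the algebra $L^1(G,\omega)$ fails to be $n$-weakly amenable exactly when there is a nontrivial continuous homomorphism $\Phi\colon G\to M(\Sigma)$ with
\[ \sup_{t\in G}\frac1{\omega(t)}\int_\Sigma u(t)\,d|\Phi(t)|(u)<\infty. \]
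Here $\Sigma$ is the pointwise closure of the set of functions $t\mapsto\omega(st)/\omega(s)$, $s\in G$. For odd $n$ the same statement holds with $\Sigma$ consisting of the single function $1/\omega(t^{-1})$, and it is then \eqref{zhang}. We also give an equivalent condition that consists of finite inequalities for $\omega$.

In Section~\ref{sect DL} we show that the Dales--Lau conjecture fails on every group that has a nontrivial continuous homomorphism into $\bR$. It fails even if \eqref{DLcond} is strengthened to $\liminf_m\omega(t^m)<\infty$. For symmetric weights, $\sqrt m$ turns out to be the sharp replacement for $m$ in \eqref{DLcond}.

In Section~\ref{sect exp} we treat weights of exponential growth on $\bR^d$, for which the answer depends on the shape of the spectrum. The weight $e^{|t|}$ on $\bR^2$ shows that, for even $n$, the measure-valued homomorphism $\Phi$ cannot be replaced by a scalar homomorphism times a fixed measure.

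Section~\ref{sect open} lists what is left open.

\section{Preliminaries}

Write $\cA=L^1(G,\omega)$, and let $e$ be the unit of $G$. The space $C_{00}(G)$ of compactly supported continuous functions is a dense subalgebra of $\cA$. Since $\cA$ has a bounded approximate identity, Cohen's theorem shows that each element of $\cA$ is a product $a*b$. The translation $a\mapsto\delta_t*a$ has norm at most $\omega(t)$, and $\delta_t*a$ depends continuously on $t$. We write $x\mapsto\delta_t\cdot x$ for the $n$-th adjoint of this translation on $\cA^{(n)}$. Then $\delta_t\cdot(a\cdot x)=(\delta_t*a)\cdot x=a\cdot(\delta_t\cdot x)$. See \cite{DAL,DL} for these facts.

Let $H(G)$ be the real vector space of continuous homomorphisms $G\to\bR$. Put
\[ \omega_s(t)=\frac{\omega(st)}{\omega(s)},\qquad \omega_-(t)=\frac1{\omega(t^{-1})}\qquad(s,t\in G), \]
and
\[ S_n=\begin{cases}\{\omega_-\}&\text{if $n$ is odd},\\ \{\omega_s:s\in G\}&\text{if $n$ is even}.\end{cases} \]
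By submultiplicativity, each $u\in S_n$ satisfies
\begin{equation}\label{basic}
\omega_-(t)\leq u(t)\leq\omega(t),\qquad u(rt)\leq\omega(r)u(t)\qquad(r,t\in G).
\end{equation}
Hence the closure $\Sigma_n$ of $S_n$ in the topology of pointwise convergence is a compact Hausdorff space. (The space $\Sigma_2$ is a multiplicative form of the horofunction compactification used in metric geometry.) The evaluations $\ev_t(u)=u(t)$ are continuous on $\Sigma_n$. We denote by $M(\Sigma_n)$ the space of complex regular Borel measures on $\Sigma_n$, with the norm topology.

The first lemma is a form of the passage from derivations to homomorphisms used in \cite{ZHA}.

\begin{lemma}\label{Delta}
If there is a nonzero continuous derivation $D\colon\cA\to\cA^{(n)}$, then there is a nontrivial norm continuous homomorphism $\Delta\colon G\to\cA^{(n)}$ such that $\|\delta_t\cdot\Delta(t)\|/\omega(t)$ is bounded on $G$.
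\end{lemma}

\begin{proof}
Put $T_t(a)=\delta_{t^{-1}}\cdot D(\delta_t*a)-D(a)$. The derivation identity gives
\[ T_t(a*b)=a\cdot T_t(b)=(\delta_{t^{-1}}*a)\cdot D(\delta_t*b)-a\cdot D(b). \]
Since every element of $\cA$ is a product, $T_t$ commutes with translations and $t\mapsto T_t(a)$ is continuous. Moreover,
\[ T_{st}(a)=\delta_{s^{-1}}\cdot T_t(\delta_s*a)+T_s(a)=T_t(a)+T_s(a), \]
and $\|\delta_t\cdot T_t(a)\|\leq2\|D\|\|a\|_\omega\,\omega(t)$. So we may take $\Delta(t)=T_t(a)$ for a suitable $a$, unless all $T_t$ vanish.

If they all vanish, then $a\cdot D(\delta_t*b)=(\delta_t*a)\cdot D(b)$ for all $a,b,t$. Integrating against $f\in C_{00}(G)$ gives $a\cdot D(f*b)=(f*a)\cdot D(b)$, that is, $(a*b)\cdot D(f)=0$. By factorization and density, $\cA\cdot D(\cA)=0$. Thus $D$ vanishes on products, and $D=0$.
\end{proof}

The second lemma lets us pass from finite sets to compact sets. For $u\in S_n$ and $\phi\in H(G)$ put $q_{u,\phi}=|\phi|u/\omega$.

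\begin{lemma}\label{finite}
There is a constant $\kappa$ with the following property. For each compact $K\subset G$ there is a finite set $F\subset G$ such that $\sup_Kq\leq\kappa\max_Fq$ for every convex combination $q$ of functions $q_{u,\phi}$.
\end{lemma}

\begin{proof}
Fix a compact neighborhood $U$ of $e$, and let $\kappa_0=\sup_{r\in U}\omega(r)\omega(r^{-1})$. By \eqref{basic} we have $u/\omega\leq1$, and $u(rt)/\omega(rt)\leq\kappa_0u(t)/\omega(t)$ for $r\in U$. Hence
\begin{equation}\label{step}
q_{u,\phi}(rt)\leq\kappa_0\,q_{u,\phi}(t)+|\phi(r)|\qquad(r\in U,\ t\in G).
\end{equation}
The subgroup $G_0$ generated by $U$ is the product of some $\bR^p\times\bZ^{p'}$ and a compact group \cite[(9.8)]{HR}, so $H(G_0)$ has finite dimension. Thus there are $r_1,\dots,r_m\in G_0$ and $\phi_1,\dots,\phi_m\in H(G_0)$ with $\phi=\sum_j\phi(r_j)\phi_j$ on $G_0$ for all $\phi\in H(G)$.

Put $c_j(r)=|\phi_j(r)|\,\omega(r_j)\omega(r_j^{-1})$. By \eqref{basic}, $|\phi(r)|\leq\sum_jc_j(r)q_{u,\phi}(r_j)$ for $r\in U$. Insert this in \eqref{step} and take convex combinations to get
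\[ q(rt)\leq\kappa_0\,q(t)+\sum_jc_j(r)q(r_j)\qquad(r\in U,\ t\in G). \]
Choose a neighborhood $W\subset U$ of $e$ on which $\sum_jc_j\leq1$, and a finite set $F$ containing $r_1,\dots,r_m$ with $K\subset WF$. The claim holds with $\kappa=\kappa_0+1$.
\end{proof}

\section{$n$-Weak amenability}\label{sect n}

\begin{thm}\label{main}
Let $G$ be a locally compact Abelian group, let $\omega$ be a weight on $G$ and let $n\geq1$. The following are equivalent.
\begin{enumerate}
\item[(i)] $L^1(G,\omega)$ is $n$-weakly amenable.
\item[(ii)] No nontrivial continuous homomorphism $\Phi\colon G\to M(\Sigma_n)$ satisfies
\begin{equation}\label{Phi}
\sup_{t\in G}\frac1{\omega(t)}\int_{\Sigma_n}u(t)\,d|\Phi(t)|(u)<\infty.
\end{equation}
\item[(iii)] For each $g\in G$ and $\vep>0$ there are $t_1,\dots,t_k\in G$ and $a_1,\dots,a_k\geq0$ such that $\sum_ia_i\leq\vep$ and
\begin{equation}\label{ineq}
|\phi(g)|\leq\sum_{i=1}^ka_i|\phi(t_i)|\frac{u(t_i)}{\omega(t_i)}\qquad(\phi\in H(G),\ u\in S_n).
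\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
(iii)$\Rightarrow$(ii). Let $\Phi$ be a continuous homomorphism for which the supremum in \eqref{Phi} is $C<\infty$. Treating real and imaginary parts separately, we may assume that the measures $\Phi(t)$ are real. Given $t_0=g$ and $\vep$, take $t_i$ and $a_i$ from (iii). By continuity, \eqref{ineq} holds for all $u\in\Sigma_n$.

Put $\mu=\sum_{i=0}^k|\Phi(t_i)|$, write $\Phi(t_i)=f_i\mu$, and consider the subspace
\[ V=\{(\phi(t_0),\dots,\phi(t_k)):\phi\in H(G)\}\subset\bR^{k+1}. \]
For every Borel set $B$, the map $t\mapsto\Phi(t)(B)$ belongs to $H(G)$, so $\int_B(f_0,\dots,f_k)\,d\mu\in V$. As $V$ is defined by finitely many linear equations, $(f_0(u),\dots,f_k(u))\in V$ for $\mu$-almost every $u$. For these $u$, \eqref{ineq} gives
\[ |f_0(u)|\leq\sum_{i=1}^ka_i|f_i(u)|\frac{u(t_i)}{\omega(t_i)}. \]
Integration yields $\|\Phi(g)\|\leq C\vep$. Hence $\Phi=0$.

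(ii)$\Rightarrow$(i). We first construct a contractive unital homomorphism $F\mapsto M_F$ from $C(\Sigma_n)$ to the bounded operators on $\cA^{(n)}$ such that
\begin{equation}\label{M}
\|M_{\ev_t}x\|\leq\|\delta_t\cdot x\|\qquad(t\in G,\ x\in\cA^{(n)}).
\end{equation}
For odd $n$ let $M_Fx=F(\omega_-)x$. Then \eqref{M} holds because $\|x\|\leq\omega(t^{-1})\|\delta_t\cdot x\|$. For even $n$ define $M_F$ on $\cA$ by $(M_Ff)(s)=F(\omega_s)f(s)$, and extend it to $\cA^{(n)}$ by taking $n$-th adjoints. For $f\in\cA$ we have
\[ \|M_{\ev_t}f\|_\omega=\int_G|f(s)|\omega(st)\,ds=\|\delta_t*f\|_\omega. \]
So $f\mapsto M_{\ev_t}(\delta_{t^{-1}}*f)$ has norm one. Its $n$-th adjoint also has norm one, and this gives \eqref{M}.

Suppose that (i) fails, and take $\Delta$ from Lemma~\ref{Delta}. Choose a functional $\xi$ of norm one on $\cA^{(n)}$ that does not vanish on $\Delta(G)$. Define $\Phi(t)\in M(\Sigma_n)$ by
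\[ \int F\,d\Phi(t)=\xi(M_F\Delta(t))\qquad(F\in C(\Sigma_n)). \]
Then $\Phi$ is a continuous homomorphism, and $F=1$ shows that it is nontrivial. By \eqref{M},
\[ \int u(t)\,d|\Phi(t)|(u)=\sup_{\|F\|_\infty\leq1}|\xi(M_FM_{\ev_t}\Delta(t))|\leq\|\delta_t\cdot\Delta(t)\|. \]
Thus \eqref{Phi} holds, and (ii) fails.

(i)$\Rightarrow$(iii). Suppose that (iii) fails for some $g$ and $\vep$. Let $Q$ be the convex hull of the functions $q_{u,\phi}$ with $u\in S_n$ and $\phi(g)=1$. It is not empty.

For each nonempty finite $F\subset G$ there is $q\in Q$ with $\max_Fq<1/\vep$. Otherwise we could separate $Q|_F$ from the open convex set $\{y\in\bR^F:\max_t y_t<1/\vep\}$. This would give numbers $a_t\geq0$ with $\sum_Fa_t=\vep$ and $\sum_Fa_tq(t)\geq1$ for all $q\in Q$, which is \eqref{ineq} by homogeneity in $\phi$.

Put $C=\kappa/\vep$. By Lemma~\ref{finite}, for each compact $K\subset G$ there are finitely many $p_j\geq0$, $\phi_j\in H(G)$ and $u_j\in S_n$, depending on $K$, such that
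\begin{equation}\label{local}
\sum_jp_j=1,\qquad\phi_j(g)=1,\qquad\sum_jp_j|\phi_j(t)|u_j(t)\leq C\omega(t)\quad(t\in K).
\end{equation}

Let $Y=\cA^*$ if $n$ is odd and $Y=\cA^{**}$ if $n$ is even. In both cases $Y$ is a closed submodule of $\cA^{(n)}$, so it is enough to find a nonzero continuous derivation into $Y$. Fix $b\in C_{00}(G)$ with $b\geq0$ and $b(e)>0$. We claim that there are $y_u\in Y$ ($u\in S_n$), an element $\lambda$ of the predual of $Y$, and constants $c,c'>0$ such that
\begin{equation}\label{y}
\|f\cdot y_u\|\leq c\int_G|f(t)|u(t)\,dt\quad(f\in C_{00}(G)),\qquad\la\lambda,b\cdot y_u\ra\geq c'.
\end{equation}
For even $n$ and $u=\omega_s$, take $y_u=\delta_s*b/\omega(s)\in\cA$ and $\lambda=\omega\in\cA^*$. The first inequality holds with $c=\|b\|_\omega$, and
\[ \la\lambda,b\cdot y_u\ra=\int(b*b)\,\omega_s\geq\int(b*b)\,\omega_->0. \]
For odd $n$ take $y_u=b\in L^\infty(G,1/\omega)=\cA^*$ and $\lambda=b\in\cA$. Here $(f\cdot y_u)(r)=\int f(t)b(rt)\,dt$ and $1/\omega(r)\leq\omega((rt)^{-1})\,\omega_-(t)$. So the first inequality holds with $c=\sup_rb(r)\omega(r^{-1})$, while $\la\lambda,b\cdot y_u\ra=\int(b*b)\,b>0$. This proves the claim.

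Using the data in \eqref{local}, define
\[ D_K(f)=\sum_jp_j\,(\phi_jf)\cdot y_{u_j}\qquad(f\in C_{00}(G)). \]
Multiplication by $\phi_j$ is a derivation of the convolution algebra $C_{00}(G)$, so $D_K$ is a derivation into $Y$. By \eqref{local} and \eqref{y}, $\|D_K(f)\|\leq cC\|f\|_\omega$ once $K$ contains the support of $f$. Let $D(f)$ be the weak* limit of $D_K(f)$ along an ultrafilter refining the order filter of the compact sets. The module actions on $Y$ are weak* continuous, so $D$ is a bounded derivation on $C_{00}(G)$. It extends to one on $\cA$.

Finally, $\phi_j(g)=1$ gives $\phi_j\,(\delta_g*b)=\delta_g*(\phi_jb+b)$. Therefore
\[ \big\la\lambda,\ \delta_{g^{-1}}\cdot D_K(\delta_g*b)-D_K(b)\big\ra=\sum_jp_j\la\lambda,b\cdot y_{u_j}\ra\geq c'. \]
The same lower bound holds for $D$. So $D\neq0$, and (i) fails.
\end{proof}

\begin{remark}
For odd $n$ we have $M(\Sigma_n)=\bC$, and \eqref{Phi} is \eqref{zhang}. The even case is the new one. When $G$ is $\bZ$ or $\bR$, condition (iii) says that $L^1(G,\omega)$ is $2$-weakly amenable if and only if
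\[ \sup_\nu\,\inf_{s\in G}\,\sum_t\nu(t)\,|t|\,\frac{\omega(s+t)}{\omega(s)\omega(t)}=\infty, \]
where $\nu$ runs over the finitely supported probability measures on $G$.
\end{remark}

\begin{cor}\label{three}
The set of $n\geq1$ for which $L^1(G,\omega)$ is $n$-weakly amenable consists of all positive integers, consists of all even positive integers, or is empty.
\end{cor}

\begin{proof}
Condition (iii) depends only on the parity of $n$. By \eqref{basic}, the odd version implies the even one.
\end{proof}

The weights $(1+|x|)^\alpha$ on $\bZ$ show that all three cases occur. Taking $\Phi(t)$ to be $\phi(t)$ times a point mass gives the following test.

\begin{cor}\label{point}
If $|\phi|u/\omega$ is bounded for some $u\in\Sigma_2$ and some nonzero $\phi\in H(G)$, then $L^1(G,\omega)$ is not $n$-weakly amenable for any $n\geq1$.
\end{cor}

We next derive some growth conditions. Let $\rho(t)=\lim_m\omega(t^m)^{1/m}$, and note that $\rho\geq\omega_->0$.

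\begin{cor}\label{growth}
Let $G$ be noncompact.
\begin{enumerate}
\item If $L^1(G,\omega)$ is $2$-weakly amenable, then $|\phi|\rho/\omega$ is unbounded for each nonzero $\phi\in H(G)$.
\item If $|\phi(t)|/(\omega(t)\ho(t^{-1}))$ is unbounded for each nonzero $\phi\in H(G)$, then $L^1(G,\omega)$ is $2$-weakly amenable.
\item Suppose that $\omega$ is symmetric and that, for some constant $c$,
\[ \omega(s)\leq c\max\{\omega(st),\omega(st^{-1})\}\qquad(s,t\in G). \]
If $|\phi|/\omega$ is unbounded for each nonzero $\phi\in H(G)$, then $L^1(G,\omega)$ is $2$-weakly amenable. The converse holds when $\rho\equiv1$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Choose $g$ with $\phi(g)\neq0$, and scale $\phi$ so that $\phi(g)=1$. Take $t_i,a_i$ from (iii), and put $b_i=a_i|\phi(t_i)|/\omega(t_i)$. Then $\omega(s)\leq\sum_ib_i\omega(st_i)$ for all $s$. There is a constant $c_1$ with $\omega(t_i^m)\leq c_1(2\rho(t_i))^m$ for all $i$ and all $m\geq0$. Iterating $N$ times,
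\[ \omega(e)\leq\sum_{i_1,\dots,i_N}b_{i_1}\cdots b_{i_N}\,\omega(t_{i_1}\cdots t_{i_N})\leq c_1^k\Big(2\sum_ib_i\rho(t_i)\Big)^N. \]
Letting $N\to\infty$ gives $\sum_ib_i\rho(t_i)\geq1/2$. Hence $\sup|\phi|\rho/\omega\geq1/(2\vep)$ for every $\vep>0$.

For (2) and (3), let $\Phi$ be a real continuous homomorphism for which the supremum in \eqref{Phi} is $C<\infty$. Since $t\mapsto\Phi(t)(B)$ lies in $H(G)$ for each Borel set $B$, it is enough to bound $\|\Phi(t)\|$ by a multiple of $\omega(t)\ho(t^{-1})$ or of $\omega(t)$, respectively.

(2) Let $\Sigma^\infty$ be the intersection, over compact $K\subset G$, of the closures of the sets $\{\omega_s:s\notin K\}$. A compact subset $B$ of $\Sigma_2\setminus\Sigma^\infty$ lies in $\{\omega_s:s\in K\}$ for some compact $K$. Since $\omega_s\geq\omega/(\omega(s)\omega(s^{-1}))$, the homomorphism $t\mapsto\Phi(t)(B)$ is bounded, and hence zero. By regularity, each $\Phi(t)$ is carried by $\Sigma^\infty$. There $u(t)\geq1/\ho(t^{-1})$, so $\|\Phi(t)\|\leq C\omega(t)\ho(t^{-1})$.

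(3) We have $u(t)+u(t^{-1})\geq1/c$ on $\Sigma_2$, and $|\Phi(t^{-1})|=|\Phi(t)|$. So $\|\Phi(t)\|\leq2cC\omega(t)$. The converse follows from (1).
\end{proof}

Part (2) contains \cite[Theorem~4.1]{ZHA} and is close to the sufficient condition in \cite{SAM}. Part (3) proves the Dales--Lau conjecture for all weights on $\bR^d$ or $\bZ^d$ that are nondecreasing functions of a norm.

\section{The conjecture of Dales and Lau}\label{sect DL}

If $H(G)=\{0\}$, then every Beurling algebra on $G$ is weakly amenable. On all other groups the conjecture is false.

\begin{thm}\label{counter}
Suppose that $H(G)\neq\{0\}$. For each of the following requirements there is a weight $\omega\geq1$ on $G$ that meets it and for which $L^1(G,\omega)$ is not $n$-weakly amenable for any $n\geq1$.
\begin{enumerate}
\item $\liminf_{m\to\infty}\omega(t^m)<\infty$ for each $t\in G$.
\item $\omega$ is symmetric and $\omega(t^m)=O(\gamma(m)\sqrt m)$ for each $t\in G$, where $\gamma\colon[0,\infty)\to[1,\infty)$ is any prescribed increasing unbounded function.
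\item Provided $\dim H(G)\geq2$: $\omega$ is symmetric and $\omega(t^m)=O(\sqrt m)$ for each $t\in G$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $d=1$ in (1) and (2), and $d=2$ in (3). There is a continuous homomorphism $\pi\colon G\to\bR^d$ with $\pi(G)\supset\bZ^d$. We shall construct a weight $v\geq1$ on $\bR^d$ and points $s_k\in\bZ^d$ such that
\begin{equation}\label{peak}
u(x)=\lim_{k\to\infty}\frac{v(s_k+x)}{v(s_k)}\ \text{ exists and }\ |x|\,u(x)\leq v(x)\qquad(x\in\bR^d).
\end{equation}
Put $\omega=v\circ\pi$. Then $u\circ\pi\in\Sigma_2$, and Corollary~\ref{point} applies with $\phi$ the first coordinate of $\pi$. The growth requirements need only be checked for $v$.

\emph{Construction for (2) and (3).} Let $w(x)=(1+|x|)^{1/2}$. Suppose that the closed balls with centers $\pm s_k$ and radii $k$, for $k\geq1$, are pairwise disjoint. Put
\[ \beta(x)=\max\Big\{1,\ \sup_{k,\pm}\frac{\sqrt{1+k}}{w(x\pm s_k)}\Big\},\qquad v=\sqrt2\,w\beta. \]
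Then $\beta=1$ outside the balls, and $\beta(\pm s_k+x)=\sqrt{1+k}/w(x)$ for $|x|\leq k$. Also $\beta(x+y)\leq\beta(x)w(y)$, so $\beta$ is continuous. If $|y|\leq|x|$, then $w(x+y)\leq\sqrt2\,w(x)$, and therefore
\[ v(x+y)\leq2w(x)\beta(x)w(y)\leq v(x)v(y). \]
So $v$ is a symmetric weight. Since $|s_k|\to\infty$, \eqref{peak} holds with $u=1/w$.

For (2), let the positive integers $s_k$ grow so fast that the balls are disjoint and $\gamma(\sqrt{s_k-k})\geq\sqrt{1+k}$. Then $\beta(x)\leq\gamma(\sqrt{|x|})$, so $\beta(mx)\leq\gamma(m)$ for $m\geq|x|$. For (3), take $s_k=(100^k,10^k)$. A line through the origin meets only finitely many of the balls, so $\beta$ is bounded on it.

\emph{Construction for (1).} We use word length with respect to a sparse generating set, a device found in \cite{DL,WHI}. The costs of the generators are chosen so as to produce \eqref{peak}.

We define inductively subadditive functions $\ell_k$ on $\bR$ and constants $c_k>0$ with
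\begin{equation}\label{ind}
c_k|x|\leq\ell_k(x)\leq|x|,\qquad\ell_k(x)+\ell_k(-x)\geq\log(1+|x|).
\end{equation}
Such functions are $1$-Lipschitz. Start with $\ell_0(x)=|x|$, $c_0=1$ and $s_0=0$. Given $\ell=\ell_{k-1}$ and $c=c_{k-1}$, put
\[ N_k=|s_{k-1}|+k,\qquad M_k=1+\max_{|z|\leq k}\ell(-z). \]
Choose an integer $s=s_k$ of sign $(-1)^k$, with $|s|$ so large that
\begin{gather*}
c(|s|-k-N_k)\geq N_k,\qquad c(|s|-3k)\geq M_k,\\
cL\geq\log(1+L)\quad\text{for all }L\geq|s|-k.
\end{gather*}
Let $\ell_k(x)$ be the infimum of the costs $\ell(y)+\sum_{i=1}^j(M_k-\ell(-z_i))$ of all representations
\[ x=y+\sum_{i=1}^j(s+z_i),\qquad j\geq0,\quad y\in\bR,\quad|z_i|\leq k. \]
Then $\ell_k$ is subadditive and $\ell_k\leq\ell$. Each term $s+z_i$ costs at least $1$, so we may take $c_k=\min\{c,1/(|s|+k)\}$.

To prove the last inequality in \eqref{ind}, take representations $x=y+p$ and $-x=y'+p'$, where $p,p'$ are the sums of the terms $s+z_i$. If both sums are empty, use the inequality for $\ell$. Otherwise, since $p$ and $p'$ are zero or have the sign of $s$, we get $|y|+|y'|\geq|p+p'|\geq|s|-k$ and $\max\{|y|,|y'|\}\geq|x|$. The total cost is then at least $cL\geq\log(1+|x|)$, where $L=|y|+|y'|$. This completes the induction.

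We claim that
\begin{equation}\label{two}
\ell_k=\ell\ \text{ on }[-N_k,N_k],\qquad\ell_k(s+z)=M_k-\ell(-z)\quad(|z|\leq k).
\end{equation}
If $|x|\leq N_k$, a representation of $x$ with $j\geq1$ has $|y|\geq|s|-k-N_k$, so it costs at least $N_k\geq\ell(x)$. This gives the first equality. In the second, $\leq$ is clear. A representation of $s+z$ with $j\neq1$ has $|y|\geq|s|-3k$ and costs at least $M_k$. One with $j=1$ costs
\[ \ell(z-z_1)+M_k-\ell(-z_1)\geq M_k-\ell(-z) \]
by subadditivity. So \eqref{two} holds.

The numbers $N_k$ increase to infinity. Hence $\ell_\infty=\lim_k\ell_k$ exists and agrees with $\ell_{k-1}$ on $[-N_k,N_k]$. The function $v=\exp\ell_\infty$ is a weight with $1\leq v(x)\leq\exp|x|$ and $v(x)v(-x)\geq1+|x|$. Since $N_k\geq k$ and $N_{k+1}>|s_k|+k$, \eqref{two} gives
\[ \ell_\infty(s_k+z)=M_k-\ell_\infty(-z)\qquad(|z|\leq k). \]
Thus \eqref{peak} holds with $u(x)=1/v(-x)$. By the choice of $M_k$, there is also a point $x_k$ with $|x_k-s_k|\leq k$ and $\ell_\infty(x_k)=1$. These points are unbounded in both directions. So for $x\neq0$ there are arbitrarily large $m$ such that $mx$ lies within $|x|$ of some $x_k$, and then $v(mx)\leq\exp(1+|x|)$.
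\end{proof}

\begin{remark}
Parts (2) and (3) are sharp. If $\omega$ is symmetric and $\inf_m\omega(t^m)/\sqrt m=0$ for each $t$, then no nontrivial $\phi$ satisfies \eqref{zhang}, and $L^1(G,\omega)$ is even weakly amenable \cite{SAM}. On $\bZ$ and $\bR$ the factor $\gamma$ cannot be dropped from (2). Indeed, suppose that $\omega\leq C(1+|x|)^{1/2}$ and that the algebra is not weakly amenable. Then \eqref{zhang} makes $\omega$ equivalent to $(1+|x|)^{1/2}$, so the algebra is $2$-weakly amenable.
\end{remark}

\section{Exponential weights}\label{sect exp}

Let $\omega$ be a weight on $\bR^d$, and put $\ell=\log\omega$. Subadditivity and continuity give $|\ell(s)-\ell(t)|\leq c(1+|s-t|)$ for some $c$. Together with Fekete's lemma, this shows that
\[ h(t)=\lim_{R\to\infty}\frac{\ell(Rt)}R \]
exists, uniformly on compact sets. The function $h$ is sublinear and $h\leq\ell$. It is the support function of the compact convex set
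\[ K=\{x\in\bR^d:\la x,t\ra\leq h(t)\text{ for all }t\}, \]
and the spectrum of $L^1(\bR^d,\omega)$ is the tube $K+i\bR^d$. If $\omega(t)=e^{\|t\|}$ for a norm $\|\cdot\|$, then $K$ is the unit ball of the dual norm. We write $\ext K$ for the set of extreme points of $K$. \emph{Length} means one-dimensional Hausdorff measure.

\begin{thm}\label{convex}
Let $\omega$, $h$ and $K$ be as above.
\begin{enumerate}
\item If $L^1(\bR^d,\omega)$ is $2$-weakly amenable, then $\ext K$ meets every two-dimensional affine plane in a set of length zero.
\item $L^1(\bR^2,e^h)$ is $2$-weakly amenable if and only if $\ext K$ has length zero.
\item If $K$ is a polytope, then $L^1(\bR^d,e^h)$ is $2$-weakly amenable.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $x$ be an exposed point of $K$. Then $x$ is the gradient of $h$ at some point $v$ where $h$ is differentiable \cite[Corollary~25.1.3]{ROC}. Given $\eta>0$, there is therefore a closed ball $B$ about $v$ on which $h(z)-\la x,z\ra-\eta|z-v|$ attains its maximum only at $v$. Let $z_R$ maximize
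\[ \frac{\ell(Rz)}R-\la x,z\ra-\eta|z-v| \]
over $B$. By uniform convergence, $z_R\to v$. For fixed $t$ and large $R$ we may compare $z_R$ with $z_R+t/R\in B$, which gives
\[ \omega_{Rz_R}(t)\leq e^{\la x,t\ra+\eta|t|}. \]
Given $g$ and $\vep$, take $t_i,a_i$ from Theorem~\ref{main}(iii). Apply \eqref{ineq} to $u=\omega_{Rz_R}$, let $\eta\to0$, and use $\omega\geq e^h$. We obtain
\begin{equation}\label{ext}
|\la\tau,g\ra|\leq\sum_ia_i|\la\tau,t_i\ra|\,e^{\la x,t_i\ra-h(t_i)}\qquad(\tau\in\bR^d).
\end{equation}
The exposed points are dense in $\ext K$ by Straszewicz's theorem \cite[Theorem~18.6]{ROC}. So \eqref{ext} holds for all $x\in\ext K$.

Let $P$ be a plane and $E=P\cap\ext K$. If $P\cap K$ has no interior in $P$, then $E$ has at most two points. Otherwise $E$ is a Borel subset of the closed convex curve $\Gamma$ that bounds $P\cap K$. Let $\sigma$ be arc length on $\Gamma$ and $\tau(x)$ the unit tangent. A linear function is monotone on each of the two arcs of $\Gamma$ between a maximum point and a minimum point. So the total variation of $x\mapsto e^{\la x,t\ra}$ around $\Gamma$ satisfies
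\[ \int_\Gamma|\la\tau(x),t\ra|\,e^{\la x,t\ra}\,d\sigma(x)\leq2e^{h(t)}. \]
Integrating \eqref{ext} with $\tau=\tau(x)$ gives $\int_E|\la\tau(x),g\ra|\,d\sigma\leq2\vep$. Since $g$ and $\vep$ are arbitrary, $\sigma(E)=0$.

(2) Necessity follows from (1). For the converse let $\omega=e^h$ and $E=\ext K$. The set $E$ is compact, because $K$ is planar. For $I\subset E$ put
\[ \Sigma(I)=\{u\in\Sigma_2:u\geq e^{\la x,\cdot\ra}\text{ for some }x\in I\}. \]
This set is closed when $I$ is. For each $s$ there is $x\in E$ with $\la x,s\ra=h(s)$, and then $\omega_s\geq e^{\la x,\cdot\ra}$. Hence $\Sigma(E)=\Sigma_2$.

Let $\Phi$ be a real continuous homomorphism for which the supremum in \eqref{Phi} is $C<\infty$. It is linear, so $\Phi(t)=\la\tau,t\ra\mu$ for a positive measure $\mu$ and a Borel map $\tau$ from $\Sigma_2$ to the unit circle. Let $m(I)$ be the outer $\mu$-measure of $\Sigma(I)$. Then $m$ is monotone and countably subadditive, and we must show that $m(E)=0$.

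Let $v$ be a unit vector, let $\vep>0$, and let $I\subset E$ be a compact set on which $\la x,v\ra\geq h(v)-\vep$. For $t=v/\vep$ we have $u(t)/\omega(t)\geq1/e$ on $\Sigma(I)$. So \eqref{Phi} gives
\begin{equation}\label{cap}
\int_{\Sigma(I)}|\la\tau,v\ra|\,d\mu\leq eC\vep.
\end{equation}
We also note that unit vectors $v_1,v_2$ at an angle $\vartheta$ satisfy
\begin{equation}\label{sin}
|\la\tau,v_1\ra|+|\la\tau,v_2\ra|\geq|\det(v_1,v_2)|=\sin\vartheta.
\end{equation}

Call $x\in E$ a \emph{corner} if $K$ has two linearly independent outer normals at $x$. Letting $\vep\to0$ in \eqref{cap} and using \eqref{sin}, we get $m(\{x\})=0$ for every corner. There are only countably many corners. If $K$ has no interior, then all points of $E$ are corners and we are done. So assume that $\partial K$ is a closed convex curve.

Let $x\in E$ be a point that is not a corner, and let $J(x,r)$ be the closed arc of $\partial K$ of length $2r$ centered at $x$. Among the outer unit normals at points of this arc, choose $v_1,v_2$ making the largest angle $\vartheta$. Then $\vartheta>0$, since $x$ is extreme. Also $\vartheta\leq\pi/2$ for small $r$, since the normal at $x$ is unique. For such $r$, the component along $v_i$ of the unit tangent to the arc has absolute value at most $\sin\vartheta$. Hence $\la y,v_i\ra\geq h(v_i)-2r\sin\vartheta$ for $y\in J(x,r)$ and $i=1,2$. Add the two inequalities \eqref{cap}, use \eqref{sin} and cancel $\sin\vartheta$. This gives
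\begin{equation}\label{dens}
m(E\cap J(x,r))\leq4eCr\qquad\text{for all small }r>0.
\end{equation}

Let $E_j$ be the set of $x\in E$ for which this inequality holds whenever $0<r\leq1/j$. If $E$ has length zero, we can cover $E_j$ by arcs that meet $E_j$ and have lengths $r_i\in(0,1/j]$, with $\sum_ir_i$ as small as we please. Each of these arcs lies in some $J(x_i,r_i)$ with $x_i\in E_j$. So $m(E_j)=0$ for all $j$. It follows that $m(E)=0$ and $\Phi=0$.

(3) Let $\omega=e^h$. For each vertex $x$, the cone $N_x=\{t:\la x,t\ra=h(t)\}$ has nonempty interior. These cones cover $\bR^d$, and $\omega_s(t)=\omega(t)$ for $s,t\in N_x$. Given $g$ and $\vep$, write $g=\sum_{j=1}^d\lambda_{x,j}t_{x,j}$ with $t_{x,j}\in N_x$, once for each vertex $x$. By dilating the $t_{x,j}$ we may arrange that $\sum_{x,j}|\lambda_{x,j}|\leq\vep$. Then \eqref{ineq} holds with the points $t_{x,j}$ and the coefficients $|\lambda_{x,j}|$.
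\end{proof}

Rapidly growing weights with $2$-weakly amenable algebras were known before; see \cite{SAM} and compare \cite[Chapter~13]{DL}. For the weights in (3) we have $\ho=\omega$, so they show in particular that the condition of \cite[Theorem~4.1]{ZHA} is not necessary.

\begin{cor}
Let $d\geq2$.
\begin{enumerate}
\item For $1\leq p\leq\infty$, the algebra $L^1(\bR^d,e^{\|t\|_p})$ is $2$-weakly amenable if and only if $p=1$ or $p=\infty$.
\item If $\omega$ is a nondecreasing function of the Euclidean norm, then $L^1(\bR^d,\omega)$ is $2$-weakly amenable if and only if $\liminf_{|t|\to\infty}\omega(t)/|t|=0$.
\end{enumerate}
\end{cor}

\begin{proof}
In (1), $K$ is a polytope for $p=1,\infty$ and is strictly convex otherwise. In (2), $h(t)=a|t|$ for some $a\geq0$. If $a>0$, then $K$ is a ball and both conditions fail. If $a=0$, then $\rho\equiv1$ and Corollary~\ref{growth}(3) applies.
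\end{proof}

In view of \eqref{zhang}, one might hope that a single scalar homomorphism always witnesses the failure of $2$-weak amenability. This is false.

\begin{exx}
Let $\omega(t)=e^{|t|}$ on $\bR^2$. By Theorem~\ref{convex}, $L^1(\bR^2,\omega)$ is not $2$-weakly amenable. We show that no nontrivial homomorphism of the form $\Phi(t)=\phi(t)\mu$, with $\phi$ scalar and $\mu\in M(\Sigma_2)$, satisfies \eqref{Phi}. In particular, Corollary~\ref{point} has no converse.

We may assume that $\mu\geq0$ and $\phi(t)=\la\tau,t\ra$ for a constant unit vector $\tau$. Use the notation in the proof of Theorem~\ref{convex}(2), where $E$ is now the unit circle. On $J(v,r)$ we have $\la y,v\ra\geq1-r^2/2$, so \eqref{cap} gives
\[ |\la\tau,v\ra|\,m(J(v,r))\leq eCr^2/2. \]
A closed arc containing no point orthogonal to $\tau$ is covered by $O(1/r)$ of the arcs $J(v,r)$ centered on it, so it is $m$-null. The two points orthogonal to $\tau$ are $m$-null by \eqref{dens}. Hence $\mu=0$.
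\end{exx}

\section{Comments and open problems}\label{sect open}

\begin{enumerate}
\item[1.] Non-Abelian groups.

Our proof uses commutativity in both directions. For non-Abelian groups, the absence of homomorphisms satisfying \eqref{zhang} does not ensure weak amenability \cite{SHE}. We do not know what should take the place of Theorem~\ref{main} for even $n$.

\item[2.] Exponential weights in higher dimensions.

Theorem~\ref{main} applies to $L^1(\bR^d,e^h)$ for every $d$. For $d\geq3$, however, we have not turned it into a necessary and sufficient condition on the size of $\ext K$ like the one in Theorem~\ref{convex}(2).
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BCD} W. G. Bade, P. C. Curtis Jr. and H. G. Dales, Amenability and weak amenability for Beurling and Lipschitz algebras, Proc. London Math. Soc. 55 (1987), 359--377.

\bibitem{DAL} H. G. Dales, \emph{Banach algebras and automatic continuity}, Clarendon Press, Oxford, 2000.

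\bibitem{DGG} H. G. Dales, F. Ghahramani and N. Gr\o nb\ae k, Derivations into iterated duals of Banach algebras, Studia Math. 128 (1998), 19--54.

\bibitem{DL} H. G. Dales and A. T.-M. Lau, The second duals of Beurling algebras, Mem. Amer. Math. Soc. 177 (2005), no. 836.

\bibitem{GZ} F. Ghahramani and G. Zabandan, $2$-weak amenability of a Beurling algebra and amenability of its second dual, Int. J. Pure Appl. Math. 16 (2004), 75--86.

\bibitem{GRO} N. Gr\o nb\ae k, A characterization of weakly amenable Banach algebras, Studia Math. 94 (1989), 149--162.

\bibitem{HR} E. Hewitt and K. A. Ross, \emph{Abstract Harmonic Analysis I}, 2nd ed., Springer-Verlag, New York, 1979.

\bibitem{MR} M. J. Mehdipour and A. Rejali, Weak amenability of weighted group algebras, arXiv:2209.08346.

\bibitem{ROC} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, Princeton, 1970.

\bibitem{SAM} E. Samei, Weak amenability and $2$-weak amenability of Beurling algebras, J. Math. Anal. Appl. 346 (2008), 451--467.

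\bibitem{SHE} V. Shepelska, Weak amenability of weighted group algebras on some discrete groups, Studia Math. 230 (2015), 189--214.

\bibitem{SZ} V. Shepelska and Y. Zhang, Non-weakly amenable Beurling algebras, arXiv:1702.06605.

\bibitem{WHI} J. T. White, The radical of the bidual of a Beurling algebra, arXiv:1708.09635.

\bibitem{ZHA} Y. Zhang, Weak amenability of commutative Beurling algebras, Proc. Amer. Math. Soc. 142 (2014), 1649--1661; arXiv:1207.5033.

\end{thebibliography}
\end{document}
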